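\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
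\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{The variation of an lc-trivial fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ambro, the moduli b-divisor accounts for all
the variation in a family of klt Calabi--Yau pairs. This is
false for log canonical pairs. We bound the missing variation
by the unipotent radical of a monodromy group. When the moduli
part and the discriminant vanish, we construct from the minimal
lc centres a second divisor class on the base. It vanishes
exactly when the polarized family is locally trivial.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this paper an {\em lc-trivial fibration}
$f\colon (X,B)\to Y$ is a contraction of normal complex
projective varieties, with a $\Q$-divisor $B$ such that $K+B$ is
$\Q$-linearly equivalent to a pullback from $Y$. Over the
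generic point of $Y$ we require $B$ to be effective and $(X,B)$
to be log canonical. The discriminant and moduli b-divisors are
denoted $\bB$ and $\bM$. The {\em variation} $\Var(f)$ is the
least dimension of $Y^!$ in a diagram
\[ \xymatrix{
(X,B) \ar[d]_f &  & (X^!,B^!) \ar[d]^{f^!} \\
Y & \bar{Y} \ar[l]_\tau \ar[r]^\varrho & Y^!
} \]
where $f^!$ is an lc-trivial fibration, $\tau$ and $\varrho$ are
surjective, $\tau$ is generically finite, and the two pairs
become isomorphic over a dense open subset of $\bar Y$.

If the generic fibre is klt, Ambro's main theorem
\cite[Theorem 3.3]{Am} gives such a diagram in which the moduli
b-divisor of $f^!$ is b-nef and big. This says two things: $\bM$
is b-nef and good, and
$$
\kappa(\bM)=\Var(f).
$$
From the second he deduced that a klt pair with
$K+B\sim_\Q f^*K_Y$ and $Y$ nonsingular is a product after an
\'etale base change. This applies to the Albanese map of a klt
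Calabi--Yau pair.

The first assertion has been much improved. Fujino and
Gongyo~\cite{FG} extended it to log canonical fibres, and Bakker,
Filipazzi, Mauri and Tsimerman~\cite{BFMT} proved that $\bM$ is
b-semiample. Its denominators are bounded in \cite{OAI,HLS}. The
second assertion fails for log canonical fibres, because $\bM$
depends only on their minimal lc centres; see \cite{Se} for an
example. Bernasconi, Filipazzi, Patakfalvi and
Tsakanikas~\cite{BFPT} showed that the Albanese map need not even
be birationally isotrivial. For positive results on Albanese and
quasi-Albanese maps, see R\"osler~\cite{Ro} and Zhu~\cite{Zhu}.

We give the log canonical form of the second assertion and of its
consequences. The fibres of $f$ carry a multivalued logarithmic
volume form $\Omega$. Let $\Gamma$ be the Zariski closure of the
monodromy group of its periods (see Section 2), and let
$R_u(\Gamma)$ be the unipotent radical.

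\begin{thm}\label{A}
Let $f\colon (X,B)\to Y$ be an lc-trivial fibration. Then
\begin{itemize}
\item[(1)] $\Var(f)$ is the rank of the period map of $\Omega$.
\item[(2)] $\kappa(\bM)\le \Var(f)\le \kappa(\bM)+\dim R_u(\Gamma)$.
\item[(3)] $\Var(f)=0$ if and only if $\Gamma$ is finite.
\end{itemize}
\end{thm}

For klt fibres $\Gamma$ is reductive, and (2) is Ambro's
equality. The upper bound is attained for every value of
$\dim R_u(\Gamma)$ (Example~\ref{sharp}).

Our second result finds a divisor class that takes over when
$\bM$ vanishes. Assume:
\begin{itemize}
\item[$(*)$] $Y$ is nonsingular of dimension $m\ge1$,
$K+B\sim_\Q f^*K_Y$, $B$ is effective, $(X,B)$ is dlt, the
components of $S=\lfloor B\rfloor$ are $\Q$-Cartier, and $L$ is
an $f$-ample line bundle.
\end{itemize}
For an lc pair, the conditions on the singularities hold on any
$\Q$-factorial dlt modification. After a finite \'etale Galois
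base change $Y'\to Y$, each minimal lc centre $W$ is a product
$W_0\times Y'$ on which $L$ is an exterior product
(Proposition~\ref{centres}). Choose a point $w$ in each $W_0$ and
set
$$
N=-\sum_W S|_{\{w\}\times Y'}.
$$
This numerical class descends to $Y$. It is zero if $(X,B)$ is
klt.

\begin{thm}\label{B}
Assume $(*)$, and let $H$ be an ample divisor on $Y$. Then
$N\cdot H^{m-1}\ge 0$, and the following are equivalent:
\begin{itemize}
\item[(1)] $N\cdot H^{m-1}=0$.
\item[(2)] $N\equiv 0$.
\item[(3)] There are a finite \'etale covering $Y'\to Y$, a torus
$G$ acting on a polarized pair $(F,B_F,L_F)$, a principal
$G$-bundle $P\to Y'$ and an isomorphism over $Y'$
$$
(X,B)\times_YY'\simeq P\times^G(F,B_F),
$$
which identifies $L$ with $P\times^GL_F$ up to a line bundle
from $Y'$.
\end{itemize}
\end{thm}

Thus one intersection number on the smallest strata of the
boundary decides whether the whole polarized family is a fibre
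bundle. For the Albanese map we obtain the following extension of
\cite[Theorem 0.1(2)]{Am}.

\begin{thm}\label{C}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair with
$K+B\sim_\Q0$, let $L$ be ample, and let
$\alpha\colon X\to A=\Alb(X)$ be the Albanese map, with
$\dim A>0$. Then
\begin{itemize}
\item[(1)] $N$ is the pullback of an ample class on a quotient
abelian variety $A/A_0$.
\item[(2)] Over a general coset of $A_0$, the map $\alpha$ is a
bundle as in Theorem~\ref{B}(3). In particular,
$\Var(\alpha)\le\dim A/A_0$.
\item[(3)] If $S|_W$ is pseudo-effective for every minimal lc
centre $W$, then $A_0=A$.
\end{itemize}
\end{thm}

Another application concerns families over a curve with maximal
boundary. Such a family is locally trivial as soon as the
one-dimensional strata of its fibres do not break
(Corollary~\ref{max}).

The proof of Theorem~\ref{A}(1) is a mixed version of Ambro's
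infinitesimal Torelli argument \cite[Proposition 2.1]{Am}. For
nonsingular varieties with a normal crossings anticanonical
divisor, infinitesimal Torelli is well known; see
\cite{Lo,GHK} for surfaces. Theorem~\ref{B} combines the Hodge
index theorem on the next-to-minimal strata with the degeneration
of the weight spectral sequence.

Two questions are left open. We do not know whether, under $(*)$,
maximal variation makes $N$ big. Our results show this when $Y$
is a curve or $f$ is an Albanese map. We also make no claim on
the effective b-semiampleness conjecture of Prokhorov and
Shokurov.

\section{Preliminary}

We follow \cite{Ko13} for dlt pairs and adjunction. A klt pair is
regarded as its own minimal lc centre. A vector field on a normal
variety is {\em tangent to $B$} if it is tangent to every
component of $B$. Its local flow exists by \cite{Kaup} and
preserves $B$.

\subsection{The moduli b-divisor}

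The b-divisor $\bM$ is b-nef and good \cite{FG}. Up to
$\Q$-linear equivalence, it depends only on the generic fibre and
commutes with surjective base change \cite[\S8.4]{Ko07}. We also
use two results of \cite{Am} on projective klt pairs with
effective boundary.

\begin{itemize}
\item[(A1)] An lc-trivial fibration of such a pair over a
nonsingular base, with $\bB_Y=0$ and $\bM\sim_\Q0$, is a product
after a finite \'etale base change
\cite[Theorem 4.7, Proposition 4.4]{Am}.
\item[(A2)] If $K_F+B_F\sim_\Q0$ and $L_F$ is ample, then
$\Aut(F,B_F,L_F)$ is finite, and
$g\mapsto g^*L_F\otimes L_F^{-1}$ is an isogeny
$\Aut^0(F,B_F)\to\Pic^0(F)$.
\end{itemize}
For (A2), note that $\Aut^0(F,B_F)$ is an abelian variety of
dimension at least $q(F)$ by
\cite[Proposition 4.6, Theorem 4.8]{Am}, while the stabilizer of
$L_F$ is affine.

\begin{lem}\label{horiz}
Let $(X,B)$ be lc with $B$ effective, and let $f\colon X\to Y$ be
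a contraction with $K+B\sim_\Q f^*D$. Suppose that on every
resolution $\rho\colon Y'\to Y$ we are given an effective divisor
$R\sim_\Q K_{Y'}-\rho^*D$. Then $\bB_Y=0$, $\bM\sim_\Q0$, and
every lc centre of $(X,B)$ dominates $Y$. Moreover, $R$ is
$\rho$-exceptional if $Y'$ is high enough.
\end{lem}

\begin{proof}
Take $Y'$ so that $\bM$ descends to it, and choose an effective
$M'\sim_\Q\bM_{Y'}$. Write $\bB_{Y'}=B^+-B^-$ as a difference of
effective divisors without common components. Then
$$
R+B^++M'\sim_\Q B^-.
$$
Since $\bB_Y$ is effective, $B^-$ is exceptional, so the two sides
are equal. Hence $B^+=0$, and $R$ and $M'$ are exceptional. Since
$M'$ is also nef, it is zero. An lc centre not dominating $Y$
would give a component of $B^+$ with coefficient one on some
$Y'$.
\end{proof}

\subsection{Dlt pairs}

Let $(F,B_F)$ be a projective dlt pair, and let $\omega$ be a
rational $r$-canonical form with divisor $-rB_F$, where $r$ is
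even. Any two minimal lc centres are birational, by a map that
identifies the residues of $\omega$
\cite[Theorems 4.40 and 4.45]{Ko13}.

\begin{lem}\label{pic}
For every lc centre $W_0$ of $(F,B_F)$, the restriction map
$\Pic^0(F)\to\Pic^0(W_0)$ has finite kernel.
\end{lem}

\begin{proof}
Otherwise there is a nonconstant morphism from $F$ to an abelian
variety which contracts $W_0$ to a point. The base of its Stein
factorization has nonnegative Kodaira dimension. This contradicts
Lemma~\ref{horiz} with $D=0$.
\end{proof}

The next lemma is a variant of an argument of Nicaise, Xu and
Yu~\cite[\S4]{NXY}.

\begin{lem}\label{snc}
Let $(X,B)$ be dlt, with the components of $\lfloor B\rfloor$
$\Q$-Cartier. Let $W$ be an lc centre of codimension $k$, with
different $B_W$. Let $x$ be a general point of a prime divisor of
$W$ not contained in $\Supp B_W$. Then $X$ is nonsingular at $x$,
and $B$ is a reduced normal crossings divisor with $k$ branches
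there.
\end{lem}

\begin{proof}
We use induction on $k$, the case $W=X$ being clear. Work near
$x$, and let $S_1,\dots,S_k$ be the components of
$\lfloor B\rfloor$ containing $W$. By induction $S_1$ is
nonsingular, and its different is the normal crossings divisor
$(S_2+\dots+S_k)|_{S_1}$. The pair $(X,B)$ has simple normal
crossings at the generic points of this divisor. It follows that
$X$ is nonsingular at all codimension one points of $S_1$. It also
follows that $B=S_1+\dots+S_k$, since any other component through
$x$ would meet the $\Q$-Cartier divisor $S_1$ in codimension one.

Thus $(X,S_1)$ is plt. Let $\pi$ be the index one cover of $S_1$
at $x$. Then $\pi^{-1}(S_1)$ is normal, and \'etale in codimension
one over $S_1$. By purity it is \'etale over $S_1$. Since $x$ has
only one preimage, $\pi$ has degree one. So $S_1$ is Cartier, and
the lemma follows.
\end{proof}

\subsection{Logarithmic forms}

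Let $Z$ be nonsingular and projective. Let $D=\sum D_i$ be a
normal crossings divisor with each $D_i$ nonsingular, and put
$D_I=\bigcap_{i\in I}D_i$. We do not require $Z$ or the $D_i$ to
be connected. The alternating sum of the Gysin maps
$$
\delta\colon\bigoplus_{|I|=k}H^p(D_I,\C)\to
\bigoplus_{|J|=k-1}H^{p+2}(D_J,\C)
$$
satisfies $\delta^2=0$. We use two results of Deligne~\cite{De}.
\begin{itemize}
\item[(D1)] Let $a=(a_I)_{|I|=k}$ be holomorphic $p$-forms with
$\delta a=0$. Then some global section of
$W_k\Omega_Z^{p+k}(\log D)$ has residues $a_I$
\cite[3.2.13]{De}.
\item[(D2)] Let $V$ be nonsingular and projective, and let
$\phi$ be the class of a smooth fibre $V_t$ of a morphism from $V$
onto a curve. If $\epsilon\in H^*(V,\C)$ satisfies
$\phi\cup\epsilon=0$, then $\epsilon|_{V_t}=0$.
\end{itemize}
For (D2), the restrictions to $V_t$ are exactly the monodromy
invariants \cite[4.1.1]{De}. The intersection pairing is
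nondegenerate on the invariants by semisimplicity
\cite[4.2.6]{De}.

\begin{lem}\label{index}
Let $V$, $V_t$, $\phi$ be as in (D2), with every component of $V$
of dimension $c+2$ and dominating the curve. Let $\ell$ be the
class of a closed semipositive $(1,1)$-form which is positive on
a dense open set. On $H^{c+1,1}(V)$ put
$$
h(\gamma,\gamma')=(\sqrt{-1})^{c^2}\int_V\gamma\wedge\overline{\gamma'}.
$$
Suppose that $\gamma|_{V_t}=0$, and that $h(\gamma,\ell\beta)=0$
for every $\beta\in H^{c,0}(V)$ with $\beta|_{V_t}=0$. Then
$h(\gamma,\gamma)\le0$. If equality holds, then
$\gamma\in\phi\cup H^{c,0}(V)$.
\end{lem}

\begin{proof}
By the Hodge--Riemann relations, $h$ is nondegenerate with exactly
$h^{c,0}(V)$ positive eigenvalues. Let $Q\subset H^{c,0}(V)$ be
the kernel of restriction to $V_t$. By (D2), the subspace
$\Lambda=\phi\cup H^{c,0}(V)$ has dimension $h^{c,0}(V)-\dim Q$.
It is isotropic because $\phi^2=0$.

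We have $h(\ell\beta,\ell\beta)>0$ for $\beta\ne0$. So $\ell Q$ is
positive definite of dimension $\dim Q$, and it is orthogonal to
$\Lambda$. On $(\ell Q)^\perp$ the form $h$ is nondegenerate with
$\dim\Lambda$ positive eigenvalues. Hence it induces a negative
definite form on $(\ell Q+\Lambda)^\perp/\Lambda$. By assumption,
$\gamma\in(\ell Q+\Lambda)^\perp$.
\end{proof}

\section{The period map}

Let $f$ be an lc-trivial fibration of relative dimension $d$. In
this section we work over a nonsingular affine open subset
$Y^0\subset Y$, which we shrink when needed. We fix the following
data:
\begin{itemize}
\item A relative rational $r$-canonical form $\omega$ with divisor
$-rB$, where $r$ is even.
\item The open set $U=X\setminus(\Sing X\cup\Supp B)$, and a
resolution $\mu\colon X'\to X$ which is an isomorphism over $U$,
such that $E=X'\setminus U$ is a relative simple normal crossings
divisor over $Y^0$.
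\item The $\mu_r$-torsor $\pi\colon\tilde U\to U$ of $r$-th roots
of $\omega$. It carries a relative $d$-form $\Omega$ with
$\Omega^r=\pi^*\omega$, on which $\mu_r$ acts by a character
$\chi$.
\end{itemize}
The groups $H_y=H^d(\tilde U_y,\C)$ form an admissible, graded
polarizable variation $H$ of mixed Hodge structure with an
integral lattice \cite{SZ}. Let $\nabla$ be its connection and
$H_\chi$ its $\chi$-eigenspace.

Let $\calL$ be the extension of $(\pi_*\calO_{\tilde U})_\chi$ to
$X'$ with residues in $[0,1)$. The logarithmic Hodge to de Rham
spectral sequence degenerates \cite[Theorem 3.2]{EV}, so
$$
\gr_F^pH_\chi=R^{d-p}(f\mu)_*
\bigl(\Omega^p_{X'/Y^0}(\log E)\otimes\calL\bigr).
$$
Write $\mu^*(K+B)=K_{X'}+\sum b_iE_i$. As a section of
$\Omega^d_{X'/Y^0}(\log E)\otimes\calL$, the form $\Omega$ has
divisor
$$
E_0=\sum\lfloor 1-b_i\rfloor E_i.
$$
This is effective because $(X,B)$ is lc. It is $\mu$-exceptional
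because $B$ is effective. Therefore {\em $F^dH_\chi$ is the line
bundle spanned by $\Omega$}.

The {\em period map of $\Omega$} is the multivalued map
$y\mapsto[\Omega_y]\in\PP(H_{y_0})$. Let ${\mathbb V}\subset H$ be
the smallest complex local subsystem whose fibres contain the
classes $\Omega_y$. We define $\Gamma$ as the Zariski closure of
its monodromy group. If the fibres are klt, $\Omega$ is
holomorphic on a nonsingular compactification of $\tilde U_y$.
Then ${\mathbb V}$ lies in the pure variation $W_dH$, so $\Gamma$
is reductive.

\begin{prop}\label{torelli}
A vector field $\xi$ on $Y^0$ lifts to a vector field on $X$
tangent to $B$ if and only if
$\nabla_\xi\Omega\in\calO_{Y^0}\cdot\Omega$.
\end{prop}

\begin{proof}
The flow of a lift identifies the pairs $(X_y,B_y)$ along an
integral curve of $\xi$. It preserves $U$, and it preserves
$\omega_y$ up to a constant. So the line $\C\Omega$ is flat along
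$\xi$.

Conversely, the class of $\nabla_\xi\Omega$ in
$\gr_F^{d-1}H_\chi$ is, up to sign, the contraction of $\Omega$
with the logarithmic Kodaira--Spencer class of $\xi$
\cite[1.4.1.7]{Katz}. Contraction with $\Omega$ is an isomorphism
$$
T_{X'/Y^0}(-\log E)\otimes\calO(E_0)\simeq
\Omega^{d-1}_{X'/Y^0}(\log E)\otimes\calL.
$$
Choose local lifts $v_a\in T_{X'}(-\log E)$ of $\xi$. Since $Y^0$
is affine, the assumption gives $v_a-v_b=u_a-u_b$ for local
sections $u_a$ of $T_{X'/Y^0}(-\log E)\otimes\calO(E_0)$. The
$v_a-u_a$ glue to a rational lift of $\xi$, which is regular and
tangent to $E$ outside $E_0$. Since $E_0$ is exceptional and $X$
is normal, it is a regular vector field on $X$ tangent to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) Let $p$ be the rank of the period map. In any diagram as in
the introduction, the period map is constant along the fibres of
$\varrho$. So $p\le\Var(f)$.

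We may assume that the kernel of the differential of the period
map is a trivial subbundle of $T_{Y^0}$. Choose a nonsingular
locally closed subvariety $T\subset Y^0$ of dimension $p$,
transversal to this subbundle at some point. By
Proposition~\ref{torelli}, a basis of the subbundle lifts to $X$.
Composing the flows, we see that every fibre over some Euclidean
open subset of $Y^0$ is isomorphic, as a pair, to a fibre over
$T$.

The scheme of isomorphisms of pairs over $Y^0\times T$ has
countably many components, each of finite type. By Baire's theorem
one of them dominates $Y^0$. It contains a subvariety $\bar Y$
which is dominant and generically finite over $Y^0$. Let $Y^!$ be
the closure of its image in $T$, and restrict $(X,B)$ to $Y^!$.
Compactify and resolve the bases, take a normal compactification
$X^!$, and extend $B^!$ by a vertical divisor so that
$K_{X^!}+B^!\sim_\Q0$. This gives a diagram with $\dim Y^!\le p$.

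(2) In this diagram $\tau^*\bM\sim_\Q\varrho^*\bM^!$, so
$\kappa(\bM)\le\Var(f)$.

Let $w$ be the weight with $\Omega\in W_wH\setminus W_{w-1}H$.
After a generically finite base change, $\bM$ is the canonical
extension of the line spanned by $\Omega$ in $\gr^W_wH$
\cite[\S8.4]{Ko07}, \cite{FG}. These references use a partial
compactification of $\tilde U$. This makes no difference, since
restriction to $\tilde U$ is a morphism of variations of mixed
Hodge structure which identifies the two lines.

Now $\bM$ has degree zero on curves in a general fibre of its
Iitaka fibration. The degree is the integral of the semipositive
curvature of the Hodge metric. Hence the line $\C\Omega$ is flat
in $\gr^W_wH$ along these fibres. Fix a very general point $y$,
and let $T_0\subset T_{Y,y}$ be the tangent space of the fibre
through $y$. It has codimension $\kappa(\bM)$.

Let $\fg\subset W_0\End(H_y)$ be the Lie algebra of the algebraic
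monodromy group of $H$. The identity component of this group is
normal in the Mumford--Tate group \cite[Theorem 1]{An}, so $\fg$
is a mixed Hodge substructure. A faithful representation of the
quotient of the two groups gives, after a finite covering, a
variation with trivial monodromy. It is constant by the theorem of
the fixed part. So the Hodge filtration moves within one orbit of
the complex monodromy group. In terms of Deligne's bigrading, for
every $\xi\in T_{Y,y}$ there is
$\theta\in\bigoplus_{a<0}\fg^{a,b}$ with
\begin{equation}\label{orbit}
\nabla_\xi\Omega\equiv\theta\Omega\pmod{\C\Omega}.
\end{equation}
Write $\theta=\theta_0+\theta_1$, where $\theta_0$ has types with
$a+b=0$ and $\theta_1\in\fn:=W_{-1}\fg$. Since $F^dH_\chi$ is a
line, $\Omega$ has pure type $(d,w-d)$. So $\theta_0\Omega$ lies
in the sum of the pieces of type $(a,w-a)$ with $a<d$. This sum
injects into $\gr_w^WH_y/F^d$. If $\xi\in T_0$, we conclude that
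$\theta_0\Omega=0$, and hence
$\nabla_\xi\Omega\in\fn\Omega+\C\Omega$. Therefore
$$
p\le\kappa(\bM)+\dim\fn\Omega.
$$
The image of $\fn$ in $\End({\mathbb V}_y)$ is an ideal of the Lie
algebra of $\Gamma$ consisting of nilpotent endomorphisms. So
$\dim\fn\Omega\le\dim R_u(\Gamma)$.

(3) If $\Gamma$ is finite, then $\fg\Omega=0$, and $p=0$ by
\eqref{orbit}. If $\Var(f)=0$, then $U$ and $\tilde U$ are
products after a generically finite base change, so $\Gamma$ is
finite.
\end{proof}

\section{Lc-trivial fibrations with trivial moduli part}

In this section we assume $(*)$. By Lemma~\ref{horiz},
$\bB_Y=0$, $\bM\sim_\Q0$, and all lc centres dominate $Y$.

\begin{prop}\label{centres}
After a finite \'etale Galois base change $Y'\to Y$, every minimal
lc centre has a decomposition
$$
(W,B_W)\simeq(W_0,B_0)\times Y',\qquad
L|_W\simeq L_0\boxtimes L_1.
$$
The family of sections $\{w\}\times Y'$ is uniquely determined.
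Hence $N$ is a well defined numerical class on $Y$.
\end{prop}

\begin{proof}
The pair $(W,B_W)$ is klt, and $K_W+B_W$ is $\Q$-linearly
equivalent to the pullback of $K_Y$. Let $W\to Y_W\to Y$ be the
Stein factorization. Apply Lemma~\ref{horiz} to $W\to Y_W$, taking
for $R$ the ramification divisor over $Y$. We find that $Y_W\to Y$
is \'etale in codimension one, hence \'etale, and that (A1)
applies. So $(W,B_W)$ becomes a product after an \'etale base
change.

The restrictions of $L$ to the fibres then give a morphism
$Y'\to\Pic(W_0)$. By (A2), after a further \'etale base change we
can make it constant by changing the trivialization. Then $L|_W$
is an exterior product. Take a Galois covering which works for all
$W$.

Two decompositions differ by a morphism from $Y'$ to the finite
group $\Aut(W_0,B_0,L_0)$, which proves uniqueness. So the sum
defining $N$ is Galois invariant and compatible with further
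\'etale base change.
\end{proof}

\begin{thm}\label{curve}
Assume that $Y$ is a curve. Then $\deg N\ge0$. If $\deg N=0$, then
$(X,B,L)$ is analytically locally trivial over $Y$.
\end{thm}

\begin{proof}
We may assume that $Y'=Y$, and that $L$ is ample. The minimal lc
centres $W=W_0\times Y$ have the same codimension $k$. Put
$c=d-k=\dim W_0$. By Proposition~\ref{centres} we may assume
$k\ge1$. Choose $\omega$ with divisor $-rB$ on the whole of $X$,
with $r$ even.

(1) {\em The covering.} Take a log resolution $X'\to X$ which is
an isomorphism over the simple normal crossings locus of $(X,B)$
\cite[Theorem 10.45]{Ko13}. Normalize $X'$ in the cover defined by
$\sqrt[r]{\omega}$. Then apply a resolution which commutes with
smooth morphisms \cite[Theorem 3.36]{KoRes}. We obtain a
nonsingular projective $Z\to Y$ with an action of $\mu_r$.

The form $\omega$ has order $-r$ along the strict transforms
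$S_i'$ of the components of $S$. So the construction is locally a
product in the coordinates defining the $S_i'$. The pullbacks
$D_i$ of the $S_i'$ are therefore nonsingular, and $D=\sum D_i$
has normal crossings. Every stratum of $D$ is generically finite
over an lc centre of $(X,B)$. No divisor of $Z$ outside $D$ is an
lc place, so $\Omega$ is a section of $K_{Z/Y}+D$.

Let $\sigma_W=\{w\}\times Y$, with $w\in W_0$ general. This curve
avoids $\Supp B_W$ and any given closed subset of codimension two
in $W$. By Lemma~\ref{snc}, $(X,B)$ has simple normal crossings
and $B=S$ near $\sigma_W$. Hence $Z\to X$ is \'etale over a
neighbourhood of $\sigma_W$, and $D$ is the pullback of $S$ there.

(2) {\em The residues.} Since $Y$ is complete, the residue of
$\omega$ on $W$ is the pullback of a form $\omega_0$ on $W_0$. Let
$\tilde W_0$ be a resolution of the cover defined by
$\sqrt[r]{\omega_0}$. The root $a_0$ is a holomorphic $c$-form on
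$\tilde W_0$, because $(W_0,B_0)$ is klt. By Section 1.2, the
number
$$
\lambda=(\sqrt{-1})^{c^2}\int_{\tilde W_0}a_0\wedge\bar a_0>0
$$
does not depend on $W$.

For $|I|=k$, the part of $D_I$ over $W$ is birational to
$\tilde W_0\times Y$. The two are isomorphic over a neighbourhood
of $\sigma_W$. Pulling back $a_0$, we get holomorphic $c$-forms
$a_I$ on $D_I$ which restrict to $\Res_I\Omega$ on the general
fibres. Put $a=(a_I)$ and
$$
\gamma=\delta a,\qquad
\gamma_J\in H^{c+1,1}(D_J)\quad(|J|=k-1).
$$
The divisors $D_{J\cup\{i\}}$ of $D_J$ are pairwise disjoint. The
self-intersection formula gives
\begin{equation}\label{sum}
\begin{aligned}
\sum_Jh(\gamma_J,\gamma_J)
&=(\sqrt{-1})^{c^2}\sum_I\int_{D_I}a_I\wedge\bar a_I\wedge c_1(D)\\
&=\lambda\sum_WS\cdot\sigma_W=-\lambda\deg N.
\end{aligned}
\end{equation}
For the second equality, note that on each component of
$\tilde W_0$ the form $a_0\wedge\bar a_0$ is cohomologous to a
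multiple of a general point.

(3) {\em The inequality.} We apply Lemma~\ref{index} to
$\gamma_J$, with $\ell$ the pullback of $c_1(L)$. On a general
fibre of $D_J$, the forms $\pm a_{J\cup\{i\}}$ are the residues of
the logarithmic form $\Res_J\Omega$. So $\gamma_J$ restricts to
zero there.

Let $\beta$ be a holomorphic $c$-form on $D_J$ which vanishes on
one smooth fibre, hence on all of them. Then
$h(\gamma_J,\ell\beta)$ is a combination of the integrals
$\int_{D_I}a_I\wedge\bar\beta\wedge\ell$. By
Proposition~\ref{centres}, $\ell|_{D_I}$ is represented by
$\ell_0+\ell_1$, with $\ell_0$ pulled back from $W_0$ and $\ell_1$
from $Y$. The forms $a_I\wedge\ell_0$ and $\bar\beta\wedge\ell_1$
vanish identically. So $h(\gamma_J,\ell\beta)=0$.

Thus $h(\gamma_J,\gamma_J)\le0$ for all $J$, and $\deg N\ge0$ by
\eqref{sum}.

(4) {\em Extension of the residues.} From now on assume
$\deg N=0$. By Lemma~\ref{index}, $\gamma=\phi\cup\beta$ for a
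collection $\beta=(\beta_J)$ of holomorphic $c$-forms. Then
$$
\phi\cup\delta\beta=\delta\gamma=\delta^2a=0.
$$
Fix a general point $y_0\in Y$. By (D2), $\delta\beta$ restricts
to zero over $y_0$.

Consider the normal crossings divisor $Z_{y_0}+D$. Its strata of
codimension $k$ are the $D_I$ and the $Z_{y_0}\cap D_J$. On them
take the forms $a_I$ and $-\beta_J|_{Z_{y_0}}$. The Gysin
differential of this collection has components
$\delta a-\phi\cup\beta$ and $\pm\delta\beta|_{Z_{y_0}}$, which
both vanish. By (D1), there is a form
$$
\Psi\in H^0\bigl(Z,\Omega^d_Z(\log(Z_{y_0}+D))\bigr),
\qquad\Res_I\Psi=a_I.
$$
We may replace $\Psi$ by its $\chi$-component. On a general fibre,
$\Psi$ is then a multiple of $\Omega$, because $F^dH_\chi$ has
rank one. The two forms have the same nonzero residues, so they
agree there.

(5) {\em The vector field.} Let $t$ be a local coordinate at a
point of $Y\setminus\{y_0\}$. Define a meromorphic vector field
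$v$ by
$$
\iota_v(dt\wedge\Omega)=\Psi.
$$
It is $\mu_r$-invariant, so it descends to $X$. Since
$dt\wedge\Psi=dt\wedge\Omega$, we have $v(t)=1$.

Let $\Delta$ be a prime divisor of $X$, with coefficient $b$ in
$B$. If $b=0$, then over a general point of $\Delta$ the map
$Z\to X$ is \'etale, $dt\wedge\Omega$ is a unit and $\Psi$ is
regular. So $v$ is regular there. If $b>0$, measure orders along
$\Delta$ in logarithmic frames, giving order one to a local
equation of $\Delta$. Then $\Psi$ has order at least $0$, and
$dt\wedge\Omega$ has order $1-b$. So the order of $v$ as a section
of $T_X(-\log\Delta)$ is greater than $-1$. Being an integer, it
is nonnegative.

Since $X$ is normal, $v$ is regular and tangent to $B$. Its flow
trivializes $(X,B)$ over a disc. Varying $y_0$, we see that
$(X,B)$ is locally trivial over all of $Y$. Let $(F,B_F)$ be the
fibre.

Taking residues in the definition of $v$ gives
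$\iota_v(dt\wedge a_I)=a_I$. So $v|_W$ is tangent to the curves
$\{w\}\times Y$. In our trivialization, the line bundles
$L_t\in\Pic(F)$ therefore have constant restriction to $W_0$. They
are constant by Lemma~\ref{pic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that the decompositions of
Proposition~\ref{centres} exist over $Y$. Let $C\subset Y$ be a
general complete intersection curve of members of a large multiple
of $H$. The restriction of $f$ over $C$ satisfies $(*)$, and its
class is $N|_C$. So $N\cdot H^{m-1}\ge0$ by Theorem~\ref{curve}.
Clearly (2) implies (1).

(1) $\Rightarrow$ (3). By Theorem~\ref{curve}, $(X,B,L)$ is
locally trivial over a general $C$. Two general points of $Y$ lie
on such a curve. So the general fibres are isomorphic to a fixed
triple $(F,B_F,L_F)$.

The group $\hat G=\Aut(F,B_F,L_F)$ is linear algebraic. It
preserves $F\setminus(\Sing F\cup\Supp B_F)$. This open set
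carries a logarithmic pluricanonical form, so it is not covered by
affine lines. Hence $\hat G$ contains no $\G_a$, and its identity
component $G$ is a torus.

Consider the scheme of isomorphisms from $(F,B_F,L_F)$ to the
fibres of $f$. It is a $\hat G$-torsor over a dense open subset of
$Y$, and over every general $C$. The generic point of any given
prime divisor of $Y$ lies on the generic fibre of a general linear
projection $Y\dashrightarrow\PP^{m-1}$, whose fibres are such
curves. So this scheme is a torsor outside a closed subset of
codimension at least two.

By purity, its quotient by $G$ extends to a finite \'etale
covering of $Y$. After base change to a component $Y'$ of this
covering, the structure group reduces to $G$. Line bundles extend
in codimension two on $Y'$, so the $G$-torsor extends to a
principal bundle $P\to Y'$. Linearize $L_F$, and let
$(\hat X,\hat B,\hat L)$ be the associated bundle. Write again
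$(X,B,L)$ for the base change to $Y'$. After twisting $\hat L$
from $Y'$, the two triples are isomorphic outside a closed subset
$\Sigma\subset Y'$ of codimension at least two.

The form $\omega$ has divisor $-rB$ on $X$ and $-r\hat B$ on
$\hat X$, so the two pairs are crepant. Since $(\hat X,\hat B)$ is
a bundle of lc pairs, it remains lc after adding the pullbacks of
two transversal nonsingular divisors. So every divisor lying over
$\Sigma$ has log discrepancy at least $2$. As $B$ is effective, no
such divisor lies on $X$. Thus $X$ and $\hat X$ are isomorphic in
codimension one. The relatively ample bundles $L$ and $\hat L$
correspond, so $X\simeq\hat X$.

(3) $\Rightarrow$ (2). By (A2), $G$ acts trivially on each minimal
lc centre $W_0$ of $F$. In particular it fixes the residue of
$\omega|_F$, hence $\omega|_F$ itself. Let $\psi$ be the sum, over
all $W_0$, of the characters of $G$ on the determinant of the
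normal space at a general point of $W_0$. Then $-N$ is the class
of the line bundle associated with $P$ and $\psi$.

The same holds for any principal $G$-bundle over $\PP^1$, whose
associated bundle satisfies $(*)$. By Theorem~\ref{curve}, $\psi$
has the same sign on all cocharacters of $G$. Hence $\psi=0$ and
$N\equiv0$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{C}]
The Albanese map of an lc Calabi--Yau pair is surjective with
connected fibres \cite{Zh}. Since $K_A=0$, it satisfies $(*)$.

Suppose that $N$ is not nef, and fix an ample class $H_0$. Let
$-s<0$ be the least eigenvalue of the Hermitian form of $N$ with
respect to $H_0$. For small $\epsilon>0$ the class
$H=N+(s+\epsilon)H_0$ is ample. The trace of $N$ with respect to
$H$ tends to $-\infty$ as $\epsilon\to0$. This trace is a positive
multiple of $N\cdot H^{m-1}$, contradicting Theorem~\ref{B}.

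So $N$ is a nef rational class on an abelian variety, which gives
(1). Over a general coset of $A_0$ the assumption $(*)$ still
holds, and $N$ restricts to zero. So Theorem~\ref{B} gives (2).

For (3), let $C$ be a general complete intersection curve in the
covering $A'$ of Proposition~\ref{centres}. The curves
$\{w\}\times C$ move in a family covering $W$. If $S|_W$ is
pseudo-effective for all $W$, we get $N\cdot C\le0$. Hence
$N\equiv0$.
\end{proof}

\begin{cor}\label{max}
Assume $(*)$, with $Y$ a curve. Suppose that the general fibre
satisfies $K_F+B_F\sim0$ and has a zero-dimensional lc centre.
Then $(X,B)$ is analytically locally trivial over $Y$ if and only
if, for every two-dimensional lc centre $V$, the connected
components of the fibres of $V\to Y$ are irreducible.
\end{cor}

\begin{proof}
The condition is necessary because the general fibre of $V$ is
normal. For the converse we may assume $Y'=Y$, so that the minimal
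lc centres are disjoint sections.

By adjunction, each one-dimensional lc centre of $F$ is $\PP^1$
with two reduced boundary points. So each $V$ contains exactly two
minimal centres $\sigma$ and $\sigma'$. By Lemma~\ref{snc},
$(X,B)$ has simple normal crossings along them. Hence
$$
\deg N=-\sum_V(\sigma^2+\sigma'^2)=-\sum_V(\sigma-\sigma')^2,
$$
with the intersection numbers taken on $V$. The divisor
$\sigma-\sigma'$ is linearly equivalent to a vertical divisor. If
the fibres of $V$ are irreducible, its square is zero. Now apply
Theorem~\ref{curve}.
\end{proof}

\begin{exmp}\label{sharp}
Blow up $\PP^1\times\PP^1$ at distinct points
$(1,0),(t_1,0),\dots,(t_n,0)$, with $t_i\in\C^*$. Let $B$ be the
strict transform of the toric boundary. These pairs are all
crepant birational, so $\bM\sim_\Q0$. The periods of
$\Omega=d\log x\wedge d\log y$ are spanned by $1$ and the
$\log t_i$ \cite{Lo,GHK}. Hence $\Gamma=\G_a^n$ and $\Var(f)=n$.
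The upper bound in Theorem~\ref{A}(2) is an equality.
\end{exmp}

\begin{exmp}
Let $E\subset\PP^2$ be a nonsingular cubic. Let $X$ be the blow-up
of $\PP^2\times E$ along the diagonal of $E\times E$, and let
$B=S$ be the strict transform of $E\times E$. Then $K+B\sim0$, and
the Albanese map is the projection to $E$. It is smooth, but its
fibres vary as pairs: the fibre over $p$ remembers the class of
$\calO_E(1)(-3p)$.

Let $L$ be $\calO(2)$ minus the exceptional divisor. In
coordinates $(x,p)$ on $S=E\times E$, the classes of $L$ and $S$
are given by the quadratic forms $6x^2-(x-p)^2$ and
$9x^2-(x-p)^2$. The substitution $p=5q$, $x=w-q$ turns the first
into $5w^2-30q^2$, which is an exterior product. In the second,
the coefficient of $q^2$ becomes $-27$. The covering has degree
$25$, so $\deg N=27/25$.
\end{exmp}

\begin{exmp}
Log canonicity cannot be relaxed in Theorem~\ref{A}(1). On
$\PP^1\times\PP^1$ take
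$$
B=(1+\epsilon)\{y=0\}+(1-\epsilon)\{y=\infty\}
+\frac12\sum_{i=1}^4\{x=t_i\},
$$
with $0<\epsilon<1$ rational. Then $K+B\sim_\Q0$, and the pair
varies with the cross-ratio of the $t_i$. The local system defined
by $\Omega$ has nontrivial monodromy on the factor $\G_m$ of $U$.
So $H_\chi=0$, and all periods vanish.
\end{exmp}

\end{document}
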